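# Constraints on four-Fermi contact interactions from low-energy experiments and the jet-charge asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

We constrain the six SU(2)$_L\times$U(1)$_Y$ invariant lepton-quark contact interactions with data taken below the $Z$ resonance. Low-energy fits are limited by the coupling of the axial electron current to the isoscalar axial quark current. It dominates the errors when flavor universality is assumed, and gives a flat direction when it is not. We show that gauge invariance and the weak charges of cesium and the proton fix its isovector counterpart to $\pm0.005$. The jet-charge asymmetries of PEP and TRISTAN then measure the missing coupling, and all quark flavors contribute to the signal with the same sign.

With universality, the errors on the three right-handed lepton terms become 0.6–0.7 TeV$^{-2}$. This is six times smaller than in the fit of Cho, Hagiwara and Matsumoto, and 1.6–1.7 times smaller than we obtain from present fixed-target, atomic and reactor data. For interactions of the first generation alone the flat direction is removed, and all six terms are determined to 1.2–1.6 TeV$^{-2}$. These numbers use an estimate of the relative charge-tagging powers, and we also give worst-case errors that do not.

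## 1 Introduction

Heavy particles beyond the Standard Model (SM) modify neutral-current processes through the contact interactions [1]

$$
{\cal L}=\sum_{\ell,q}\sum_{\alpha,\beta=L,R}\eta^{\ell q}_{\alpha\beta}\;\bar\ell\gamma^\mu P_\alpha\ell\;\bar q\gamma_\mu P_\beta q ,\qquad |\eta|=4\pi/\Lambda^2 . \tag{1.1}
$$

Cho, Hagiwara and Matsumoto [2] reduced these to six terms by assuming flavor universality and SU(2)$_L$ singlet exchange, and fitted all six to low-energy data. Their errors were 0.4–1.4 TeV$^{-2}$ for left-handed leptons and 3.5–4.4 TeV$^{-2}$ for right-handed leptons.

The standard modern compilation is that of Falkowski, González-Alonso and Mimouni [3], which allows a general flavor structure and includes LEP2. Coherent neutrino scattering and neutrino oscillations were added in Refs. [4, 5]. One gap has remained: the isoscalar axial-axial interaction of electrons with first-generation quarks is not constrained by these data at first order (see Ref. [6]). A positron-beam experiment has been proposed to measure the electron-quark axial-axial couplings [7].

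We fill this gap with existing measurements of the forward-backward asymmetry of the jet charge in $e^+e^-\to$ hadrons. The observable is old. MAC [8] used it to extract an average axial coupling, while VENUS [9], TOPAZ [10] and, above the $Z$, ALEPH [11] used it to bound contact interactions one model at a time. It is absent from the fits [3–6]. Our contribution is to show that, combined with the weak charges, it isolates the direction those fits miss, and to carry out the simultaneous fit.

Fits that use HERA or hadron colliders [12, 13] are sensitive to this direction as well, and the LHC limits are much stronger than ours. They require the contact approximation to hold at far higher energies. No measurement used here lies above about 60 GeV.

Section 2 sets up the parametrization. Section 3 reduces each experiment to a linear constraint. Section 4 gives the fits with and without universality, and section 5 discusses their limitations.

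## 2 Framework

We follow the conventions of Ref. [2], measure $\eta$ in TeV$^{-2}$, and work to first order in $\eta$. Contact terms are treated at tree level. With $g_0=2\sqrt2G_F=33.0$ TeV$^{-2}$, the coefficients of the $A_\ell V_q$, $V_\ell A_q$ and $A_\ell A_q$ interactions shift by

$$
\begin{aligned}
g_0\Delta C_{1q}&=\eta_{LL}+\eta^q_{LR}-\eta_{RL}-\eta^q_{RR},\\
g_0\Delta C_{2q}&=\eta_{LL}-\eta^q_{LR}+\eta_{RL}-\eta^q_{RR},\\
g_0\Delta C_{3q}&=-\eta_{LL}+\eta^q_{LR}+\eta_{RL}-\eta^q_{RR}.
\end{aligned}\tag{2.1}
$$

The $C_{iq}$ are opposite in sign to $g_{AV},g_{VA},g_{AA}$ of Ref. [3], and $C_{3q}=-I_{3q}$ in the SM. Singlet exchange makes $\eta_{LL}$ and $\eta_{RL}$ common to $u$ and $d$, and gives a neutrino the couplings of its left-handed charged partner.

We use the six coordinates

$$
x=\eta_{LL},\quad y=\eta^u_{LR},\quad z=\eta^d_{LR},\quad h=\eta_{RL}-\eta_{LL},\quad v_q=g_0\Delta C_{1q}\quad(q=u,d), \tag{2.2}
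$$

so that

$$
\eta_{RL}=x+h,\qquad \eta^u_{RR}=y-h-v_u,\qquad \eta^d_{RR}=z-h-v_d . \tag{2.3}
$$

The remaining charged-lepton couplings and the neutrino couplings $q_\alpha$ then obey

$$
\begin{gathered}
g_0\Delta C_{2q}=2(x+h-\eta^q_{LR})+v_q,\qquad g_0\Delta C_{3q}=2h+v_q,\\
g_0(\Delta u_L,\Delta d_L,\Delta u_R,\Delta d_R)=-(x,x,y,z).
\end{gathered}\tag{2.4}
$$

In particular,

$$
\Delta C_{3u}-\Delta C_{3d}=\Delta C_{1u}-\Delta C_{1d}. \tag{2.5}
$$

Once the weak charges are known, the axial-axial interaction therefore contains only one unknown, $h$.

The flat direction mentioned in section 1 is the first-generation interaction $t\,(\bar e\gamma^\mu\gamma_5e)(\bar u\gamma_\mu\gamma_5u+\bar d\gamma_\mu\gamma_5d)$, together with its neutrino partner:

$$
(x,y,z,h)=t\,(1,-1,-1,-2),\qquad v_u=v_d=0 . \tag{2.6}
$$

By Eq. (2.4), it leaves the following unchanged:

- $C_{1q}$ and $C_{2q}$, and hence electron parity violation;
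- $q_L+q_R$, and hence coherent neutrino scattering and matter effects;
- $u_L-u_R-d_L+d_R$, and hence deuteron breakup;
- the $\nu_e$ deep-inelastic ratio $\sum_q(q_L^2+q_R^2)$, whose variation is proportional to $u_L-u_R+d_L-d_R=0$.

Section 3.4 shows that it also drops out of the total hadronic $e^+e^-$ cross section.

## 3 Electroweak observables

### 3.1 Weak charges

The review [14] gives $Q_W({\rm Cs})=-72.41\pm0.42$ and $Q_W(p)=0.0719\pm0.0045$, against SM values of $-73.26$ and $0.0705$. Thus

$$
376\Delta C_{1u}+422\Delta C_{1d}=0.85\pm0.42,\qquad 4\Delta C_{1u}+2\Delta C_{1d}=0.0014\pm0.0045 .
$$

The solution is

$$
v_u=-0.039\pm0.073,\qquad v_d=0.101\pm0.084,\qquad \rho_{\rm corr}=-0.93 . \tag{3.1}
$$

It gives $2v_u-v_d=-0.18\pm0.23$ and, by Eq. (2.5),

$$
\Delta C_{3u}-\Delta C_{3d}=-0.004\pm0.005 . \tag{3.2}
$$

The other experiments add almost no information on $v_q$. We substitute Eq. (3.1) into them and propagate its errors. We neglect the resulting correlations and the direct contribution of $v_q$ to the error of $\eta^q_{RR}$, which affects the final errors by about 2%.

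### 3.2 Polarization asymmetry in charged lepton scattering

The JLab $e$D experiment [15] measured $-91.1\pm4.3$ and $-160.8\pm7.1$ ppm, where the SM gives $-87.7$ and $-158.9$ ppm. Let $\Delta_i=\Delta(2C_{iu}-C_{id})$. The published sensitivities are $-115.6(\Delta_1+0.348\Delta_2)$ and $-202.2(\Delta_1+0.594\Delta_2)$ ppm. Together they give $\Delta_2+1.96\Delta_1=0.032\pm0.052$, or

$$
x-2y+z+h=0.79\pm0.92 .
$$

The SLAC result, as analyzed in Ref. [2], is $\Delta_1=0.217\pm0.26$ and $\Delta_2=-0.765\pm1.23$, with correlation $-0.975$. It gives $4.4\pm4.5$ for the same combination. The average is

$$
x-2y+z+h=0.93\pm0.90 . \tag{3.3}
$$

SAMPLE [16] found $C_{2u}-C_{2d}=0.042\pm0.057$ and $0.12\pm0.074$ at two energies. The SM value is $0.063$ [3], so

$$
z-y=0.21\pm0.75 . \tag{3.4}
$$

The CERN $\mu^\pm$C constraint in section 5.2 of Ref. [2] becomes, through Eq. (2.3),

$$
0.44(x-2y+z)+h=-1.3\pm3.5 . \tag{3.5}
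$$

### 3.3 Neutrino-quark scattering

Define $g_\alpha^2=u_\alpha^2+d_\alpha^2$ and $\tan\theta_\alpha=u_\alpha/d_\alpha$. We take the $\nu_\mu$ averages used in Ref. [3], which omit NuTeV, and likewise treat them as uncorrelated. We expand around the SM point $(u_L,d_L,u_R,d_R)=(0.3457,-0.4288,-0.1553,0.0777)$.

| | data | SM | shift |
|---|---|---|---|
| $g_L^2$ | $0.3005\pm0.0028$ | 0.3034 | $0.00504\,x$ |
| $\theta_L$ | $2.50\pm0.035$ | 2.463 | $0.0774\,x$ |
| $g_R^2$ | $0.0329\pm0.0030$ | 0.0302 | $0.00471\,(2y-z)$ |
| $\theta_R$ | $4.56\pm0.42$ | 5.176 | $-0.0780\,(y+2z)$ |

The constraints are

$$
x=0.06\pm0.35,\qquad 2y-z=0.57\pm0.64,\qquad y+2z=7.9\pm5.4 . \tag{3.6}
$$

Coherent scattering measures $N-(1-4\sin^2\theta_W)Z$. Contact terms shift this by $2[(2Z+N)(x+y)+(Z+2N)(x+z)]/g_0$. For germanium ($Z=32$, $N=40.7$) the apparent $\sin^2\theta_W$ therefore moves by $0.103\,(x+0.48y+0.52z)$.

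CONUS+ [17] finds $\sin^2\theta_W=0.226\pm0.022$, and the COHERENT germanium data give $0.231\pm0.025$ [18]. The SM value is $0.2387$. Hence

$$
x+0.48y+0.52z=\begin{cases}-0.12\pm0.21&\text{CONUS+ alone }(\bar\nu_e),\\ -0.10\pm0.16&\text{both experiments.}\end{cases}\tag{3.7}
$$

### 3.4 Jet-charge asymmetry

#### 3.4.1 Dependence on the contact terms

The helicity amplitudes for $e^+e^-\to q\bar q$, in units of $e^2/s$, are

$$
F^q_{\alpha\beta}=-Q_q+\chi\,g^e_\alpha g^q_\beta+\lambda\,\eta^q_{\alpha\beta},\qquad \lambda=\frac{s}{e^2},\qquad \chi=\frac{4\sqrt2G_Fm_Z^2}{e^2}\,\frac{s}{s-m_Z^2}. \tag{3.8}
$$

Here $g_L^f=I_{3f}-Q_fs_W^2$ and $g_R^f=-Q_fs_W^2$, and we write $g_V^f=g_L^f+g_R^f$. The quark angular distribution is proportional to $S_q(1+\cos^2\theta)+2N_q\cos\theta$, where

$$
S_q=F_{LL}^2+F_{RR}^2+F_{LR}^2+F_{RL}^2,\qquad N_q=F_{LL}^2+F_{RR}^2-F_{LR}^2-F_{RL}^2 .
$$

The experiments record the direction of the negatively charged jet. Let $(1+D_q)/2$ be the probability that this jet contains the negatively charged primary parton. Tagging no worse than a random choice has $D_q\ge0$. The observed asymmetry is

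$$
A_{\rm jet}=\frac34\,\frac{\sum_qD_qB_q}{\sum_qS_q},\qquad B_q=-{\rm sgn}(Q_q)\,N_q . \tag{3.9}
$$

In the SM, Eq. (3.8) gives

$$
B_q=-\chi I_{3q}|Q_q|\Big(1-\frac{\chi g_V^eg_V^q}{2Q_q}\Big).
$$

The bracket is close to one at the energies considered, so up-type and down-type quarks partly cancel.

Using Eq. (2.3), the first-order variations are

$$
\begin{aligned}
\delta N_q&=2\lambda\big[(F_{LL}-F_{RL})x+(F_{RR}-F_{LR})\eta^q_{LR}-(F_{RL}+F_{RR})h-F_{RR}v_q\big],\\
\delta S_q&=2\lambda\big[(F_{LL}+F_{RL})x+(F_{RR}+F_{LR})\eta^q_{LR}+(F_{RL}-F_{RR})h-F_{RR}v_q\big].
\end{aligned}\tag{3.10}
$$

Now $F_{RL}+F_{RR}=-2Q_q+\chi s_W^2g_V^q$. Below the resonance $\chi<0$, and $g_V^q$ has the sign of $Q_q$. It follows that

$$
\frac{\partial B_q}{\partial h}=-2\lambda\big(2|Q_q|+|\chi|s_W^2|g_V^q|\big)<0\qquad\text{for every flavor.} \tag{3.11}
$$

Along the direction (2.6) we find in the same way

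$$
\delta B_q=8\lambda t\,|Q_q|\Big(1-\frac{\chi g_V^eg_V^q}{4Q_q}\Big),\qquad \delta S_q=-\lambda t\chi I_{3q}. \tag{3.12}
$$

The second relation gives $\delta S_u+\delta S_d=0$, so the total cross section is blind to $t$. In the first, the bracket exceeds 0.96 for $\sqrt s\le58$ GeV. **The flavors therefore add in the signal, for any non-negative $D_q$, while they partly cancel in the SM term.**

The ratio $r=A_{\rm jet}/A_{\rm jet}^{\rm SM}$ satisfies

$$
r-1=\frac{\sum_qD_q\,\delta B_q}{\sum_qD_qB_q}-\frac{\sum_q\delta S_q}{\sum_qS_q}. \tag{3.13}
$$

With quark universality it depends on the tagging only through

$$
\kappa=\frac{(D_d+D_s+D_b)/3}{(D_u+D_c)/2}.
$$

For $s\ll m_Z^2$, Eq. (3.13) reduces to

$$
r-1=-2\,\frac{4\Delta C_{3u}+3\kappa\,\Delta C_{3d}}{4-3\kappa}. \tag{3.14}
$$

A fit of an average axial coupling sets $\Delta C_{3d}=-\Delta C_{3u}$. That isovector shift is now negligible by Eq. (3.2). The response to an isoscalar shift is larger by the factor $(4+3\kappa)/(4-3\kappa)$.

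For a reference value of $\kappa$ we use the charge retention of Field and Feynman [19]. If quark pairs are created in the ratio $u:d:s=2:2:1$, the mean jet charge is $Q_q-1/15$, that is $+0.6$ or $-0.4$. Taking $D_q$ proportional to its magnitude gives

$$
D_u=D_c,\qquad D_d=D_s=D_b=\tfrac23D_u,\qquad \kappa=\tfrac23 , \tag{3.15}
$$

and an enhancement factor of 3. Equation (3.15) is an estimate, and we vary it in section 4.

We use $s_W^2=0.232$, with $4\pi/e^2=130.6$ at 29 GeV and $129.6$ at 57.9 GeV. The SM quantities are then:

| $\sqrt s$ (GeV) | $\lambda$ (TeV$^2$) | $\chi$ | $q$ | $F_{LL}$ | $F_{LR}$ | $F_{RL}$ | $F_{RR}$ | $S_q$ | $B_q$ |
|---|---|---|---|---|---|---|---|---|---|
| 29 | 0.00874 | −0.642 | $u$ | −0.607 | −0.693 | −0.718 | −0.644 | 1.780 | 0.2132 |
| | | | $d$ | 0.261 | 0.347 | 0.396 | 0.322 | 0.449 | −0.1057 |
| 57.9 | 0.0346 | −3.82 | $u$ | −0.313 | −0.825 | −0.973 | −0.530 | 2.006 | 1.249 |
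| | | | $d$ | −0.100 | 0.413 | 0.708 | 0.265 | 0.752 | −0.592 |

For universal contact terms, Eqs. (3.10), (3.13) and (3.15) give

$$
\begin{aligned}
1-r_{29}&=0.038x+0.011z+0.338h,\\
1-r_{58}&=0.146x+0.038z+0.265h .
\end{aligned}\tag{3.16}
$$

If only the $u$ and $d$ quarks have contact terms,

$$
\begin{aligned}
1-r_{29}&=0.014x+0.004z+0.150h,\\
1-r_{58}&=0.056x+0.013z+0.113h .
\end{aligned}\tag{3.17}
$$

We have dropped $y$, whose coefficients are below 0.002, and the $v_q$, which change $r$ by less than 0.01.

#### 3.4.2 PEP and TRISTAN data

MAC [8] found $\langle g_A^eg_A^q\rangle=-0.34\pm0.06\pm0.05$ at 29 GeV, where the SM value is $-1/4$. The asymmetry is proportional to this product, so

$$
r_{29}=1.36\pm0.24\pm0.20 .
$$

TOPAZ [10] reported an asymmetry of $0.091\pm0.014\pm0.016$ at 57.9 GeV. VENUS [9] reported $0.114\pm0.022\pm0.021$ at 57.6 GeV. We neglect the difference in energy. The quark-level SM value, Eq. (3.9) with all $D_q=1$, is $0.0866$.

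We read the reported numbers as raw asymmetries rescaled to the quark level by a factor computed in the SM. If they were instead corrected by a mean dilution and an additive offset, the sensitivity would be about twice what we assume. Averaging with statistical weights gives

$$
r_{58}=1.128\pm0.137\pm0.20 .
$$

All three experiments rely on fragmentation models, so we take their systematic errors to be 100% correlated. The statistically weighted mean is

$$
\bar r=0.245\,r_{29}+0.755\,r_{58}=1.185\pm0.233 . \tag{3.18}
$$

The difference $r_{29}-r_{58}$ is uncorrelated with $\bar r$ and carries little information, and we discard it. Equations (3.16)–(3.18) yield

$$
0.42x+0.11z+h=-0.65\pm0.82\qquad\text{(universal)}, \tag{3.19}
$$

$$
0.37x+0.09z+h=-1.5\pm1.9\qquad\text{(first generation)}. \tag{3.20}
$$

The estimate (3.15) enters only the conversion from $\bar r$ to the couplings. It does not enter the measured $\bar r$.

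### 3.5 Charm and bottom asymmetries

Under quark universality, tagged asymmetries also measure $h$. They are quoted as effective couplings $a_c$ and $a_b$, equal to $+1$ and $-1$ in the SM.

| | $a_c$ | $a_b$ |
|---|---|---|
| HRS [20] | $1.04\pm0.28$ | |
| CELLO [21] | $0.29\pm0.46$ | $-1.15\pm0.41$ |
| JADE [22] | $0.79\pm0.40$ | $-0.72\pm0.34$ |

Most of these data were taken at 29–35 GeV. There Eq. (3.10) gives $\delta a_c\simeq\delta a_b\simeq-0.11h$, and the other terms contribute less than a tenth of the errors. Neglecting correlations, the mean shift is $-0.07\pm0.16$, so

$$
h=0.6\pm1.5 . \tag{3.21}
$$

## 4 Constraints on contact terms

### 4.1 Constraints on flavor-universal contact interactions

Here we adopt the assumptions of Ref. [2]. Equations (3.3)–(3.7), (3.19) and (3.21) are nine constraints of the form $c_i\cdot\theta=m_i\pm\sigma_i$ on $\theta=(x,y,z,h)$. The best fit solves $H\theta=b$ and has covariance $H^{-1}$, where

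$$
H=\sum_i\frac{c_ic_i^T}{\sigma_i^2}=\begin{pmatrix}48.74&16.25&21.63&1.90\\16.25&25.58&0.66&-2.54\\21.63&0.66&16.19&1.43\\1.90&-2.54&1.43&3.25\end{pmatrix},\qquad
b=\sum_i\frac{m_ic_i}{\sigma_i^2}=\begin{pmatrix}-2.72\\-1.40\\-1.51\\0.34\end{pmatrix}.
$$

We find

$$
\left.\begin{aligned}x&=-0.01\pm0.32\\y&=-0.03\pm0.29\\z&=-0.09\pm0.48\\h&=\phantom{-}0.12\pm0.62\end{aligned}\right\}\qquad
\rho_{\rm corr}=\begin{pmatrix}1&-0.71&-0.85&-0.28\\&1&0.57&0.40\\&&1&0.13\\&&&1\end{pmatrix}, \tag{4.1}
$$

with $\chi^2_{\min}/{\rm d.o.f.}=5.2/5$. Equations (3.1) and (4.1) specify the six-dimensional likelihood. Table 1 converts it to the chiral couplings with Eq. (2.3).

**Table 1.** Universal contact terms in TeV$^{-2}$, each with the other five free. The middle column omits Eqs. (3.19) and (3.21).

| | Ref. [2] | present data without $e^+e^-$ | this work |
|---|---|---|---|
| $\eta_{LL}$ | $-0.28\pm0.38$ | $-0.09\pm0.33$ | $-0.01\pm0.32$ |
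| $\eta^u_{LR}$ | $-0.08\pm0.74$ | $0.12\pm0.33$ | $-0.03\pm0.29$ |
| $\eta^d_{LR}$ | $0.02\pm1.43$ | $-0.06\pm0.48$ | $-0.09\pm0.48$ |
| $\eta_{RL}$ | $-2.47\pm4.00$ | $1.08\pm1.03$ | $\mathbf{0.12\pm0.61}$ |
| $\eta^u_{RR}$ | $1.39\pm3.53$ | $-1.02\pm0.95$ | $\mathbf{-0.12\pm0.57}$ |
| $\eta^d_{RR}$ | $2.76\pm4.43$ | $-1.34\pm1.14$ | $\mathbf{-0.32\pm0.73}$ |

The $e^+e^-$ asymmetries reduce the error on $h$ from 1.10 to 0.62. The two-sided 95% CL interval of each of the six terms implies $\Lambda>2.6$ TeV. The corresponding limits from the first two columns are 1.0 and 1.8 TeV.

Table 2 shows the dependence on the tagging. As $\kappa$ grows, the numerator of the $h$ term in Eq. (3.13) increases in magnitude by Eq. (3.11), while the denominator decreases. The denominator stays positive for $\kappa<4/3$, in agreement with the observed sign of the asymmetry. The sensitivity to $h$ is therefore smallest at $\kappa=0$, where down-type jets carry no charge information. Even then the errors are below those of the middle column of Table 1.

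**Table 2.** The jet constraint and the resulting errors, in TeV$^{-2}$.

| $\kappa$ | coefficients of $(x,y,z,h)$ | error | $\sigma(\eta_{RL})$ | $\sigma(\eta^u_{RR})$ | $\sigma(\eta^d_{RR})$ |
|---|---|---|---|---|---|
| Eq. (3.19) omitted | | | 0.85 | 0.79 | 0.96 |
| 0 | $(0.24,-0.12,0.20,1)$ | 2.5 | 0.81 | 0.75 | 0.92 |
| 1/2 | $(0.39,-0.02,0.13,1)$ | 1.11 | 0.69 | 0.64 | 0.80 |
| 2/3 | $(0.42,0,0.11,1)$ | 0.82 | 0.61 | 0.57 | 0.73 |
| 0.8 | $(0.44,0.02,0.10,1)$ | 0.62 | 0.53 | 0.50 | 0.66 |

### 4.2 Constraints on first-generation contact interactions

We now drop lepton universality and let the electron doublet and singlet couple to first-generation quarks only. The muon, $\nu_\mu$ and heavy-flavor data no longer apply. Besides the weak charges, four measurements remain:

$$
\begin{aligned}
m_1&=x-2y+z+h=0.93\pm0.90, & m_2&=z-y=0.21\pm0.75,\\
m_3&=x+0.48y+0.52z=-0.12\pm0.21, & m_4&=0.37x+0.09z+h=-1.5\pm1.9 .
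\end{aligned}
$$

The first three are independent and vanish on the direction (2.6). That direction involves all six chiral couplings, so without $m_4$ none of them is bounded. Since $m_4=-1.72\,t$ along it, the full system is invertible:

$$
\begin{pmatrix}\eta_{LL}\\ \eta^u_{LR}\\ \eta^d_{LR}\\ \eta_{RL}\\ \eta^u_{RR}+v_u\\ \eta^d_{RR}+v_d\end{pmatrix}=
\begin{pmatrix}0.581&-0.859&0.634&-0.581\\-0.581&0.339&0.366&0.581\\-0.581&1.339&0.366&0.581\\0.419&-0.661&0.366&0.581\\-0.419&0.141&0.634&-0.581\\-0.419&1.141&0.634&-0.581\end{pmatrix}
\begin{pmatrix}m_1\\m_2\\m_3\\m_4\end{pmatrix}. \tag{4.2}
$$

This matrix also fixes the correlations. In units of TeV$^{-2}$,

$$
\begin{aligned}
\eta^{eq}_{LL}&=\phantom{-}1.2\pm1.4, & \eta^{eu}_{LR}&=-1.4\pm1.3, & \eta^{ed}_{LR}&=-1.2\pm1.6,\\
\eta^{eq}_{RL}&=-0.7\pm1.3, & \eta^{eu}_{RR}&=\phantom{-}0.5\pm1.2, & \eta^{ed}_{RR}&=\phantom{-}0.5\pm1.5 .
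\end{aligned}\tag{4.3}
$$

The three right-handed errors are about a third of those that Ref. [2] obtained with universality.

The same solution gives $h=-1.8\pm2.2$. By Eq. (2.4), the axial-axial couplings of the electron are

$$
C^e_{3u}+C^e_{3d}=-0.22\pm0.27,\qquad 2C^e_{3u}-C^e_{3d}=-1.62\pm0.13 . \tag{4.4}
$$

The SM values are 0 and $-1.5$. The second combination is the one targeted in Ref. [7], whose measurement would not need our assumption (2.5).

The removal of the flat direction does not rest on Eq. (3.15). By Eq. (3.12), $\partial r/\partial t\ne0$ whenever $D_u$ and $D_d$ are non-negative and not both zero.

A numerical bound follows if we add only $D_c\le D_u$. Then $0<\sum_qD_qB_q\le2D_uB_u$, and Eq. (3.13) gives

$$
\frac{\partial r}{\partial t}\ge\frac{1}{2B_u}\frac{\partial B_u}{\partial t}=\begin{cases}0.109&(29\ {\rm GeV}),\\0.073&(58\ {\rm GeV}).\end{cases} \tag{4.5}
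$$

Along the formerly flat line, the error on $t$ is thus below 2.9 TeV$^{-2}$. With the reference tagging, $\partial\bar r/\partial t=0.209$ and $t=0.9\pm1.1$ TeV$^{-2}$.

## 5 Discussion

The weak charges turn the jet-charge asymmetry into a measurement of the isoscalar axial-axial interaction. This improves the weakest direction of the universal low-energy fit, and removes the flat direction of the first-generation fit. Both fits agree with the SM.

The results have four limitations.

First, they improve on data below the $Z$, and section 4.2 also covers a direction left open by the LEP2 observables of Refs. [3–6]. They do not supersede the LHC limits on multi-TeV mediators. Universal fits that include LEP2 [3, 4] also reach smaller errors on the right-handed terms than Table 1. We have not improved the purely leptonic constraints.

Second, section 4.2 assumes that the electron has no contact terms with heavier quarks. If these are free, the jet asymmetry supplies one new constraint on a sum over flavors.

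Third, the MAC, HRS, TOPAZ and VENUS inputs are the summary values of those publications, which we have not rechecked against the full texts. The tagging ratios (3.15), the reading of the TRISTAN normalization and the full correlation of the systematic errors are our assumptions. The last two were chosen on the cautious side, and the effect of the first is bounded by Table 2 and Eq. (4.5).

Fourth, we neglected quark masses, flavor-dependent selection efficiencies in the denominator of Eq. (3.9), and radiative corrections to the contact terms. We expect these to be small compared with the 20% error on $\bar r$.

That error is dominated by the common systematic uncertainty. Its statistical part alone is $\pm0.12$. A reanalysis of the existing data with a modern description of fragmentation could therefore improve Eqs. (3.19) and (3.20) by up to a factor of two.
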